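\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
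\newcommand{\ebf}{\mathbf{e}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\varep}{\varepsilon}
\newcommand{\lp}{\left(}
\newcommand{\rp}{\right)}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\tv}{\tilde\vartheta}
\newcommand{\tT}{\tilde\Theta}

\begin{document}
\title{Mock Maass Forms and the Siegel Theta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even lattice of signature $(1,1)$, we construct a modular preimage of the Siegel theta function under the shifted Laplace operator and compute its Fourier coefficients. This contains a theorem of Li and Roehrig, extends it to isotropic lattices, and provides the preimages of Maass' wave forms that they asked for. We also classify the lattices for which a preimage of moderate growth exists. For these, the coefficients are built from logarithms of algebraic numbers. For all others, the coefficients of every preimage grow at least exponentially in $\sqrt{|n|}$ along a subsequence, and we give a formula of Rademacher type for those of ours.
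\end{abstract}
\maketitle

\section{Introduction}
In \cite{Ma49}, Maass attaches to real quadratic fields certain modular functions of weight 0 that are annihilated by
\[
\tD := v^2(\partial_u^2+\partial_v^2)+\tfrac14 \qquad (\tau=u+iv\in\Hb).
\]
A well-known example is Cohen's function \cite{Co88}
\[
\varphi_0(\tau)=\sqrt v\sum_{n\equiv 1\ (24)}T(n)\,\ebf(nu/24)\,K_0(2\pi|n|v/24),\qquad \ebf(z):=e^{2\pi iz},
\]
whose coefficients come from the $q$-series studied in \cite{ADH88}. Zwegers \cite{Zw12} placed $\varphi_0$ in the family of mock Maass theta functions, which have since been applied to quantum modular forms and partitions \cite{BN22, BCN24}. Each of them has a modular completion, which $\tD$ maps to a difference of two theta series.

Let $(L,Q)$ be an even lattice of signature $(1,1)$, with real coordinates in which $Q(\lambda)=\lambda_1\lambda_2$. Li and Roehrig \cite{LR23} wrote Zwegers' completions as integrals over $t$ of the Siegel theta function
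\begin{equation}\label{eq:Theta}
\Theta_L(\tau,t):=\sqrt v\sum_{\lambda\in L^*}\ebf(Q(\lambda)u)\,e^{-\pi v(\lambda_1^2t^{-2}+\lambda_2^2t^2)}\,\ef_\lambda\ \in\Cb[L^*/L]\qquad(t>0).
\end{equation}
For anisotropic $L$, their main theorem gives a $\tD$-preimage of the single theta series $\Theta^{(1,1)}_L=-\frac1{8\pi}t\partial_t\Theta_L$, with logarithms of algebraic numbers in its harmonic part. They expected similar results for isotropic $L$ \cite[Remark 1.2]{LR23}. In their last section they observed that a preimage of $\Theta_L$ itself requires a preimage of Maass' form $\vartheta_L$, and they left its construction and its Fourier coefficients as an open problem.

Here we treat both problems. Put $D:=|L^*/L|$ and $M:=\gcd Q(L)$. The lattice is isotropic exactly when $D$ is a square. Otherwise, let $\Oc$ be the quadratic order of discriminant $D$, with fundamental unit $\varep>1$ and class number $h_D:=|\Pic(\Oc)|$, and set
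\[
\ell:=2\log\varep,\qquad \Gamma_L:=\langle\varep/\varep'\rangle\subset\SO(L),\qquad \vartheta_L(\tau):=\int_1^{\varep^2}\Theta_L(\tau,t)\frac{dt}t .
\]
For $h\in L^*/L$ and $0\ne n\in Q(h)+\Zb$, we write
\[
L_{n,h}:=\{\lambda\in L+h: Q(\lambda)=n\},\qquad \nu_t(\lambda):=\log|\lambda_1/(t^2\lambda_2)| .
\]
Finally, $\Bb_k$ is the $k$-th periodic Bernoulli function, with $\Bb_1(0)=0$.

\begin{thm}\label{thm:main}
Let $L$ be any even lattice of signature $(1,1)$. There is a real-analytic function $\tT_L(\tau,t)$, modular in $\tau$, such that
\[
\tD\tT_L=\Theta_L,\qquad \tD(t\partial_t\tT_L)=-8\pi\,\Theta_L^{(1,1)}.
\]
The harmonic part coefficients $c_t(n,h)$ of $\tT_L$ and $c_t'(n,h)$ of $t\partial_t\tT_L$ are as follows.
\begin{enumerate}[(i)]
\item If $L$ is isotropic, then $\tT_L$ has moderate growth and
\[
c_t(n,h)=\sum_{\lambda\in L_{n,h}}|\nu_t(\lambda)|,\qquad c_t'(n,h)=-2\sum_{\lambda\in L_{n,h}}\sgn\nu_t(\lambda).
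\]
\item If $L$ is anisotropic, then $\vartheta_L$ has a modular preimage $\tv_L$ with harmonic part coefficients
\[
\tilde c(n,h)=\frac{\sigma_{n,h}''(0)}{2h_D}+\kappa(n,h).
\]
Here $\sigma_{n,h}(s)$ is the finite divisor sum \eqref{eq:sigma}, and $\kappa(n,h)$ is the constant term at $s=0$ of the Kloosterman series \eqref{eq:Z}. We have
\begin{align*}
c_t(n,h)&=\frac{\tilde c(n,h)}\ell-2\ell\sum_{\lambda\in\Gamma_L\backslash L_{n,h}}\Bb_2\lp\frac{\nu_t(\lambda)}{2\ell}\rp,\\
c_t'(n,h)&=4\sum_{\lambda\in\Gamma_L\backslash L_{n,h}}\Bb_1\lp\frac{\nu_t(\lambda)}{2\ell}\rp .
\end{align*}
Both $\tv_L$ and $\tT_L$ are $O(e^{v/5})$ as $v\to\infty$.
\end{enumerate}
\end{thm}

Up to normalization and a multiple of $\vartheta_L$, the formula for $c_t'$ in (ii) is Theorem 1.1 of \cite{LR23}. If $t$ is algebraic, then $\ell c_t(n,h)-\kappa(n,h)$ is a rational quadratic form in logarithms of algebraic numbers. One might hope that a better construction avoids both the term $\kappa$ and the exponential growth. Our second result says exactly when this is possible.

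\begin{thm}\label{thm:class}
Let $L$ be anisotropic, and let $f$ be either $\vartheta_L$ or $\Theta_L(\cdot,t)$ for some $t>0$. The following are equivalent.
\begin{enumerate}[(a)]
\item $f$ has a modular preimage of moderate growth.
\item $f$ has a modular preimage, of any growth, whose harmonic part coefficients are bounded by $e^{o(\sqrt{|n|})}$.
\item All $\kappa(n,h)$ vanish.
\item Either $h_D=1$, or the following three conditions hold: $h_D=2$, the form $Q$ takes neither of the values $\pm M$ on $L$, and every prime of $\Qb(\sqrt D)$ dividing $M$ splits in the ring class field of $\Oc$.
\end{enumerate}
\end{thm}

\begin{rmk}
When (d) fails, Theorem \ref{thm:asymp} evaluates $\kappa(n,h)$ up to $O(\sqrt{|n|}\log|n|)$, but we have no closed form for it. The exponent $1/5$ does not depend on $L$, and it cannot be lowered below $\pi/20=0.157\ldots$ (Example \ref{ex:40}). Theorem \ref{thm:higher} extends the construction to all powers of $\tD$ and to all eigenvalues.
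\end{rmk}

\begin{rmk}
Inserting a spectral parameter into the theta integral is an idea of Charollois and Li \cite{CL20}, who worked in weight one; see \cite{Li17} for the isotropic case there. Obtaining preimages as Laurent coefficients of Eisenstein and Poincar\'e series is a standard device \cite{ALR18, DL15}, and the bare existence of an exponentially growing preimage of a cusp form follows from the classical theory \cite{Ni73, Fa77, He83}. What we add are the formulas, the uniform exponent and the classification.
\end{rmk}

Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:mock} we construct the preimages and prove Theorem \ref{thm:main}. Section \ref{sec:growth} concerns the size of their coefficients and proves Theorem \ref{thm:class}. Section \ref{sec:higher} treats higher powers and other eigenvalues.

\section{Preliminaries}\label{sec:prelim}
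We begin with theta kernels and Fourier expansions, and then turn to Poincar\'e series and the genus of $L$.

Let $V:=L\otimes\Qb$, with bilinear form $(\cdot,\cdot)$. If $L$ is isotropic, we choose the coordinates so that $V=\Qb^2$. Otherwise we identify $V$ with $F:=\Qb(\sqrt D)\subset\Rb$, so that $Q$ is a positive multiple of the norm and $\lambda_1/\lambda_2=\lambda/\lambda'$. The Weil representation $\rho_L$ of $\SL_2(\Zb)$ is given by
\[
\rho_L(T)\ef_h=\ebf(Q(h))\ef_h,\qquad \rho_L(S)\ef_h=\frac1{\sqrt D}\sum_{\mu\in L^*/L}\ebf(-(h,\mu))\ef_\mu .
\]
It is unitary and has finite image. A function $G:\Hb\to\Cb[L^*/L]$ is \emph{modular} if $G(\gamma\tau)=\rho_L(\gamma)G(\tau)$ for all $\gamma\in\SL_2(\Zb)$. By a \emph{preimage} of $f$ we always mean a smooth modular $G$ with $\tD G=f$. The Petersson product $\langle\cdot,\cdot\rangle$ is taken over the standard fundamental domain $\Fc$, with measure $du\,dv/v^2$.

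The function $\Theta_L$ is modular \cite[Theorem 4.1]{Bo98}. Termwise differentiation gives
\begin{equation}\label{eq:pde}
4\tD\Theta_L=(t\partial_t)^2\Theta_L,
\end{equation}
see \cite[Lemma 4.1]{LR23}. In the anisotropic case, unfolding gives
\begin{equation}\label{eq:vartheta}
\vartheta_L=\ell\sqrt v\,\ef_0+\sum_{n\neq0,\,h}r(n,h)W_n\ef_h,\qquad r(n,h):=|\Gamma_L\backslash L_{n,h}| .
\end{equation}
Here and below we use the functions
\[
W_{n,s}(\tau):=\sqrt v\,K_s(2\pi|n|v)\ebf(nu),\qquad U_{n,s}(\tau):=\sqrt v\,I_s(2\pi|n|v)\ebf(nu),
\]
and we omit $s$ when it is 0. Both are annihilated by $\tD-s^2$, and
\begin{equation}\label{eq:wronskian}
W_{n,s}\,\partial_vU_{n,s}-U_{n,s}\,\partial_vW_{n,s}=\ebf(2nu).
\end{equation}
Since $K_s(x)=\int_0^\infty e^{-x\cosh y}\cosh(sy)\,dy$ is even in $s$, we can write $W_{n,s}=W_n+s^2W_n^{[1]}+O(s^4)$. Then $\tD W_n^{[1]}=W_n$. From $y^2\le y\sinh y$ and an integration by parts we get
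\begin{equation}\label{eq:W1}
|W_n^{[1]}|\le |W_n|/(4\pi|n|v).
\end{equation}

Suppose that for each $n\ne0$ the $(n,h)$-th Fourier term of a function $G$ has the form
\[
\alpha_G(n,h)\,U_n+(c_G(n,h)+o(1))\,W_n\qquad(v\to\infty).
\]
Then we call the $c_G(n,h)$ the \emph{harmonic part coefficients} of $G$, and $\alpha_G$ its \emph{principal part}. This agrees with the splitting used in \cite{Zw12, LR23}. If one preimage of $f$ has this form, then so do all others. For a cusp form $g$ with $\tD g=s^2g$, we write $c_g(n,h)$ for the coefficient of $W_{n,s}\ef_h$. It is $O(\sqrt{|n|})$ because $g$ is bounded.

\begin{lemma}\label{lem:fourier}
Let $g$ be a cusp form with $\tD g=0$, and let $G$ be a preimage of $g$. Then
\[
G=\sqrt v\,(b_0+b_1\log v)+\sum_{n\ne0,\,h}\lp\alpha_G(n,h)U_n+c_G(n,h)W_n+c_g(n,h)W_n^{[1]}\rp\ef_h
\]
with $b_i\in\Cb[L^*/L]$. For every $C>0$, we have $\alpha_G(n,h)\ll e^{-C|n|}$ and $c_G(n,h)\ll e^{|n|/C}$.
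\end{lemma}

\begin{proof}
The function $G-\sum c_g(n,h)W_n^{[1]}\ef_h$ is annihilated by $\tD$, so its Fourier terms have the stated shape. At any fixed height, these terms and their $v$-derivatives are bounded uniformly in $n$. Taking Wronskians with $W_n$ and $U_n$ gives the two bounds.
\end{proof}

Let $\Gamma_\infty:=\pm\langle T\rangle$, and let $\phi=\sum\phi_{m,\mu}(v)\ebf(mu)\ef_\mu$ be a finite sum with $m\in Q(\mu)+\Zb$ and $\phi_{m,-\mu}=\phi_{m,\mu}$. We put
\[
P[\phi](\tau):=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Zb)}\rho_L(\gamma)^{-1}\phi(\gamma\tau).
\]
When this converges absolutely, the coefficient of $\ebf(nu)\ef_h$ in $P[\phi]-\phi$ is
\begin{equation}\label{eq:unfold}
\sum_{m,\mu}\sum_{c\ge1}\Kl_c(m,\mu;n,h)\int_\Rb\phi_{m,\mu}\lp\frac v{c^2|\tau|^2}\rp\ebf\lp-\frac{mu}{c^2|\tau|^2}-nu\rp du .
\end{equation}
With $\gamma=\lp\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\rp\in\SL_2(\Zb)$, the Kloosterman sum here is
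\[
\Kl_c(m,\mu;n,h):=\sum_{d\in(\Zb/c\Zb)^\times}\lp\rho_L(\gamma)^{-1}\ef_\mu\rp_h\,\ebf\lp\frac{ma+nd}c\rp,\qquad |\Kl_c|\le c .
\]
For $n\ne0$ and $\re s>0$, the integral in \eqref{eq:unfold} equals $\sqrt vK_s(2\pi|n|v)$ times
\begin{equation}\label{eq:integrals}
\begin{cases}
2\pi^{s+1/2}|n|^s\,\Gamma(s+\frac12)^{-1}c^{-1-2s}&\text{if } m=0,\ \phi_{m,\mu}=v^{s+1/2},\\[2pt]
2c^{-1}\mathcal B_{2s}(4\pi\sqrt{|mn|}/c)&\text{if } m\neq0,\ \phi_{m,\mu}=\sqrt vI_s(2\pi|m|v),
\end{cases}
\end{equation}
where $\mathcal B=J$ if $mn>0$ and $\mathcal B=I$ if $mn<0$ \cite{Ni73, Fa77}.

We also need the following consequence of the spectral theorem for the kernel of $\rho_L$ (see \cite{Fa77, He83} or \cite[Chapter 7]{Iw02}). The resolvent $(\tD-s^2)^{-1}$, defined on $L^2$ for $\re s>\frac12$, continues meromorphically to $\Cb$ as an operator from compactly supported smooth modular functions to smooth ones. For $s_0\in i\Rb$,
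\begin{equation}\label{eq:resolvent}
\lim_{s\to s_0}(s_0^2-s^2)(\tD-s^2)^{-1}=\Pi_{s_0},
\end{equation}
the orthogonal projection to the finite dimensional space $\mathcal S(s_0)$ of cusp forms $g$ with $\tD g=s_0^2g$.

For the rest of this section, let $L$ be anisotropic. Then $L$ is an invertible ideal of the order $R\supset\Oc$ of discriminant $D/M^2$. We have $L^*=L/\sqrt D$, and $[L:Re]=|Q(e)|/M$ for $0\neq e\in L$. Let $H:=\SO(V)$ be the torus of elements of norm one, and put
\[
\Kc:=\prod_p\Kc_p,\qquad \Kc_p:=\{z/z':z\in\Oc_p^\times\}.
\]
Since $z-z'\in\sqrt D\,\Zb_p$ for $z\in\Oc_p$, the group $\Kc$ preserves $L$ and acts trivially on $L^*/L$. By Hilbert's Theorem 90, we have $H(\Qb)\cap\Kc=\Gamma_L$, and $z\mapsto z/z'$ induces an isomorphism
\begin{equation}\label{eq:pic}
\Pic(\Oc)=F^\times\backslash\Ab_{F,f}^\times/\hat\Oc^\times\ \cong\ H(\Qb)\backslash H(\Ab_f)/\Kc .
\end{equation}
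For $\delta\in H(\Ab_f)$, define $r_\delta(n,h)$ and $\vartheta_\delta$ by replacing $L+h$ with $V\cap\delta(\hat L+h)$ in \eqref{eq:vartheta}. They depend only on the class of $\delta$ in \eqref{eq:pic}. Summing over these classes, we set
\begin{equation}\label{eq:g}
\vartheta_L^{\rm gen}:=\frac1{h_D}\sum_\delta\vartheta_\delta,\qquad g_L:=\vartheta_L-\vartheta_L^{\rm gen}.
\end{equation}
All $\vartheta_\delta$ have the same constant term, so $g_L\in\mathcal S(0)$.

The Siegel--Weil formula for anisotropic spaces \cite{KR88} states that the Eisenstein series $E_L(\tau,s):=P[v^{s+1/2}\ef_0]$ is holomorphic at $s=0$ and that
\begin{equation}\label{eq:SW}
\vartheta_L^{\rm gen}(\tau)=\frac\ell2E_L(\tau,0).
\end{equation}
The average in \cite{KR88} is over $\mathrm O(V)$. The average over $\SO(V)$ is the same, since its non-constant Fourier coefficients are products of integrals over the local conics $Q=n$, whose invariant measures are preserved by reflections.

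\section{Mock Maass Forms}\label{sec:mock}
The construction has two steps. A theta integral first inverts $\tD-s^2$ on $\Theta_L$. For anisotropic $L$ the result has a double pole at $s=0$, which we then cancel by deforming $\vartheta_L$ in a family of eigenfunctions.

\subsection{The Theta Integral}
Let $L$ be arbitrary. The lattice $\{(\lambda_1/t,\lambda_2t):\lambda\in L^*\}$ has fixed covolume, and its non-zero vectors have length $\gg\min(t,t^{-1})$. Hence the series \eqref{eq:Theta} and its derivatives in $u$, $v$ and $\log t$ are absolutely bounded by $O(t+t^{-1})$, locally uniformly in $\tau$. For $\re s>\frac12$, we may therefore define the modular function
\[
\Rc(\tau,t,s):=-\frac1s\int_\Rb\Theta_L(\tau,te^x)\,e^{-2s|x|}\,dx .
\]
The distribution $(\frac14\partial_x^2-s^2)e^{-2s|x|}$ is $-s$ times the Dirac mass at 0. So \eqref{eq:pde} gives
\begin{equation}\label{eq:Rpde}
(\tD-s^2)\Rc=\lp\tfrac14(t\partial_t)^2-s^2\rp\Rc=\Theta_L .
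\end{equation}
For $\lambda\ne0$, let $A_\lambda\ge B_\lambda$ be the two numbers $\lambda_1^2t^{-2}$ and $\lambda_2^2t^2$, and put $f_\lambda(y):=\exp(-\pi v(A_\lambda e^y+B_\lambda e^{-y}))$. Define
\begin{align*}
\varphi(\tau,t,s)&:=\sqrt v\sum_{0\ne\lambda\in L^*}\ebf(Q(\lambda)u)\int_0^\infty f_\lambda(y)\frac{\sinh(sy)}s\,dy\ \ef_\lambda,\\
\mathcal C(v,t,s)&:=-\frac{\sqrt v}{s^2}\,\ef_0-\frac{\Gamma(s)\sqrt v}{2s}\sum_{0\ne\lambda\in L^*,\ Q(\lambda)=0}(\pi vA_\lambda)^{-s}\ef_\lambda .
\end{align*}
As $A_\lambda\gg\lambda_1^2+\lambda_2^2$, the function $\varphi$ is entire and even in $s$, and it decays exponentially as $v\to\infty$.

\begin{prop}\label{prop:R}
We have
\begin{equation}\label{eq:RFE}
\Rc=\mathcal C-\frac1s\sum_{n\ne0,\,h}\ \sum_{\lambda\in L_{n,h}}e^{-s|\nu_t(\lambda)|}\,W_{n,s}\,\ef_h+\varphi .
\end{equation}
This continues meromorphically to $s\in\Cb$ as a modular solution of \eqref{eq:Rpde}.
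\begin{enumerate}[(i)]
\item If $L$ is isotropic, then the only possible poles in $\re s\ge0$ are simple poles at $0$ and $\frac12$.
\item If $L$ is anisotropic, then $\Rc$ is even in $s$ and $\Rc=-\vartheta_L/(\ell s^2)+O(1)$ near $0$. All other poles are simple and lie in $\frac{\pi i}\ell\Zb$.
\end{enumerate}
\end{prop}

\begin{proof}
The vector $\lambda=0$ contributes $-\sqrt v\,\ef_0/s^2$. After the substitution $y=\pm2x$, a vector $\lambda\ne0$ contributes
\[
-\frac{\sqrt v\,\ebf(Q(\lambda)u)}{2s}\int_\Rb f_\lambda(y)e^{-s|y|}dy\ \ef_\lambda .
\]
We insert $e^{-s|y|}=e^{sy}-2\sinh(sy)\mathbf 1_{y>0}$ and use
\[
\int_\Rb f_\lambda(y)e^{sy}dy=
\begin{cases}2e^{-s|\nu_t(\lambda)|}K_s(2\pi|Q(\lambda)|v)&\text{if }Q(\lambda)\ne0,\\ \Gamma(s)(\pi vA_\lambda)^{-s}&\text{if }Q(\lambda)=0.\end{cases}
\]
This proves \eqref{eq:RFE}.

Let $L$ be isotropic. Then $L_{n,h}$ has $O(|n|)$ elements, and $e^{|\nu_t(\lambda)|}=O(|n|)$ for each of them. So the double sum in \eqref{eq:RFE} is entire. The coset $L+h$ meets each of the two isotropic lines in an arithmetic progression or not at all. Hence the sum in $\mathcal C$ is a combination of Hurwitz zeta functions at $2s$, and its only pole is a simple one at $s=\frac12$. From $\zeta(0,x)=\frac12-x$, its value at $s=0$ is $-2\ef_0$. The double poles of the two terms of $\mathcal C$ therefore cancel.

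Let $L$ be anisotropic. Then the sum in $\mathcal C$ is empty, $r(n,h)=O(|n|)$, and the generator of $\Gamma_L$ shifts $\nu_t$ by $2\ell$. If $y$ is the fractional part of $\nu_t(\lambda)/2\ell$, then the orbit of $\lambda$ contributes $W_{n,s}\ef_h$ times
\begin{equation}\label{eq:orbit}
-\frac1s\sum_{j\in\Zb}e^{-2\ell s|y+j|}=-\frac{\cosh(\ell s(1-2y))}{s\sinh(\ell s)}=-2\sum_{k\ge0}\frac{(2\ell)^{2k-1}}{(2k)!}\Bb_{2k}(y)s^{2k-2},
\end{equation}
the last equality holding near $s=0$. Together with \eqref{eq:vartheta}, this gives (ii).

In both cases the continued series converges locally uniformly in $(\tau,t,s)$ away from the poles. So modularity persists, and so does \eqref{eq:Rpde} in the sense of distributions. The sum of the two equations in \eqref{eq:Rpde} is elliptic in $(\tau,t)$. Thus $\Rc$ and its Laurent coefficients are real-analytic in $(\tau,t)$.
\end{proof}

Let $\Rc_0(\tau,t):=\CT_{s=0}\Rc(\tau,t,s)$ be the constant term of the Laurent expansion.

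\begin{prop}\label{prop:R0}
The function $\Rc_0$ has moderate growth. If $L$ is isotropic, then $\tT_L:=\Rc_0$ satisfies Theorem \ref{thm:main}. If $L$ is anisotropic, then
\begin{equation}\label{eq:R0}
\tD\Rc_0=\Theta_L-\vartheta_L/\ell,
\end{equation}
and the harmonic part coefficients of $\Rc_0$ and $t\partial_t\Rc_0$ are $-2\ell\sum\Bb_2(\nu_t(\lambda)/2\ell)$ and $4\sum\Bb_1(\nu_t(\lambda)/2\ell)$, with both sums over $\Gamma_L\backslash L_{n,h}$.
\end{prop}

\begin{proof}
The differential equations are the constant terms of \eqref{eq:Rpde}, and the growth is clear from \eqref{eq:RFE}. Take the constant term of the middle summand in \eqref{eq:RFE}. In the isotropic case, each $\lambda$ contributes $|\nu_t(\lambda)|W_n$. In the anisotropic case, each orbit contributes $-2\ell\,\Bb_2(\nu_t(\lambda)/2\ell)W_n-W_n^{[1]}/\ell$, and $W_n^{[1]}=o(W_n)$ by \eqref{eq:W1}.

With $x=2\pi|n|v$, a vector $\lambda\in L_{n,h}$ contributes $\sqrt v\,\ebf(nu)\beta(\nu_t(\lambda))$ to $\varphi(\tau,t,0)$, where
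\[
\beta(\nu):=\int_{|\nu|}^\infty(y-|\nu|)e^{-x\cosh y}dy\le\frac{e^{-x\cosh\nu}}x,\qquad |\beta'(\nu)|\le\frac{e^{-x\cosh\nu}}{x|\sinh\nu|}\quad(\nu\ne0).
\]
The sum of $\beta(\nu_t(\lambda))$ over $L_{n,h}$ is thus $O(e^{-x}/x)=o(K_0(x))$ as $x\to\infty$. This gives the coefficients of $\Rc_0$.

Since $\Rc_0$ is smooth in $t$, we may compute $t\partial_t\Rc_0$ by taking the mean of the two one-sided derivatives of each term. For $\beta$ this mean is zero at $\nu=0$, so $\varphi$ again contributes $o(W_n)$. The formulas now follow from $t\partial_t\nu_t=-2$ and $\Bb_2'=2\Bb_1$.
\end{proof}

\begin{rmk}
By the second equation in \eqref{eq:Rpde}, Zwegers' completion $\int_{t_1}^{t_2}\Theta_L\frac{dt}t$ equals $\frac14[t\partial_t\Rc_0]_{t_1}^{t_2}$, plus $\ell^{-1}\log(t_2/t_1)\vartheta_L$ if $L$ is anisotropic. So the splitting in \cite[Theorem 1.1]{LR23} also holds for all $L$.
\end{rmk}

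\subsection{Deforming Maass' Forms}
Now let $L$ be anisotropic. We treat the two summands of $\vartheta_L=\vartheta_L^{\rm gen}+g_L$ separately.

Put $N_{n,h}(a):=\#\{x\in L/aL: Q(x+h)\equiv n \bmod a\}$ and $\chi_D:=(\frac D\cdot)$, and define
\begin{equation}\label{eq:sigma}
\sigma_{n,h}(s):=|n|^s\,\frac{L(1+2s,\chi_D)}{\zeta(2s)}\sum_{a\ge1}\frac{N_{n,h}(a)}{a^{1+2s}} .
\end{equation}
This is $|n|^s$ times a finite Euler product (compare \cite{BK01}). With $X=p^{-2s}$, the factor at $p\nmid D$ is $\sum_{j=0}^{\ord_pn}\chi_D(p)^jX^j$. The factor at $p\mid D$ is $(1-X)\sum_jN_{n,h}(p^j)p^{-j}X^j$. By Hensel's lemma it is a polynomial of degree at most $2\ord_pn+O(1)$, and its $j$-th coefficient is at most $p^j$ in absolute value. Hence $\sigma_{n,h}(s)$ is polynomially bounded in $n$ for $|s|\le1$, and $\sigma_{n,h}''(0)$ is a rational quadratic form in logarithms of primes.

\begin{prop}\label{prop:eis}
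The family
\[
\Ec(\tau,s):=\frac{\sqrt D}{2h_D}\,\pi^{-s-1/2}\,\Gamma(s+\tfrac12)L(1+2s,\chi_D)E_L(\tau,s)
\]
equals $\vartheta_L^{\rm gen}$ at $s=0$, and its coefficient of $W_{n,s}\ef_h$ is $\sigma_{n,h}(s)/h_D$. The function $\Ec^{[1]}:=\frac12\partial_s^2\Ec|_{s=0}$ is a preimage of $\vartheta_L^{\rm gen}$ of moderate growth, with harmonic part coefficients $\sigma''_{n,h}(0)/2h_D$.
\end{prop}

\begin{proof}
The value at $s=0$ follows from \eqref{eq:SW} and Dirichlet's formula $\sqrt DL(1,\chi_D)=h_D\ell$. Shintani's formula for $\rho_L$ \cite[Proposition 1.6]{Sh75} and the evaluation of Ramanujan sums give
\[
\Kl_c(0,0;n,h)=\frac1{c\sqrt D}\sum_{d\in(\Zb/c\Zb)^\times}\sum_{x\in L/cL}\ebf\lp\frac{d(n-Q(x+h))}c\rp=\frac c{\sqrt D}\sum_{a\mid c}\mu\lp\frac ca\rp\frac{N_{n,h}(a)}a,
\]
where $\mu$ is the M\"obius function. Inserting this into \eqref{eq:unfold} and \eqref{eq:integrals} yields the Fourier coefficients. For the last claim, take the coefficient of $s^2$ in $\tD\Ec=s^2\Ec$ and use \eqref{eq:W1}.
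\end{proof}

To deform $g_L$ we have to allow a principal part. The next lemma, a refinement of Roelcke's argument for bounding the first eigenvalue (see \cite[Chapter 11]{Iw02}), lets us keep it small.

\begin{lemma}\label{lem:low}
If $g\in\mathcal S(0)$ satisfies $c_g(n,h)=0$ whenever $|n|<\frac1{10\pi}$, then $g=0$.
\end{lemma}

\begin{proof}
Write $g=\sqrt v\,w$. Let $E_0$ and $E_1$ be the integrals of $v|\nabla w|^2\,du\,dv$ over the parts of $\Fc$ with $v\le1$ and $v\ge1$ respectively. By Green's formula, the function
\[
|\nabla g|^2-\frac{|g|^2}{4v^2}=v|\nabla w|^2+\frac12\partial_v|w|^2
\]
has integral zero over $\Fc$ with respect to $du\,dv$. Therefore
\[
2(E_0+E_1)=\int_{-1/2}^{1/2}\big|w(u+i\sqrt{1-u^2})\big|^2du .
\]
Put $x=1/5$. Among decaying functions $f$ with given $f(1)$, the integral $\int_1^\infty v(|f'|^2+x^2|f|^2)dv$ is least for the multiple of $K_0(xv)$, where it equals $|f(1)|^2xK_1(x)/K_0(x)$. We apply this to the Fourier terms of $w$, all of which have $2\pi|n|\ge x$. Since $K_0(x)=1.752\ldots$ and $K_1(x)=4.775\ldots$, we obtain
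\[
\int_{-1/2}^{1/2}|w(u+i)|^2du\le1.84\,E_1 .
\]
The Cauchy--Schwarz inequality on vertical segments gives
\[
\int_{-1/2}^{1/2}\big|w(u+i)-w(u+i\sqrt{1-u^2})\big|^2du\le\log\lp\tfrac2{\sqrt3}\rp E_0\le0.15\,E_0 .
\]
Altogether $2(E_0+E_1)\le(\sqrt{1.84E_1}+\sqrt{0.15E_0})^2\le1.99(E_0+E_1)$. So $w$ is constant, and hence zero.
\end{proof}

Let $\alpha(m,\mu)=\alpha(m,-\mu)$ be a finitely supported function of the indices with $m\ne0$. For $\re s>\frac12$, consider Niebur's series
\[
P_\alpha(\tau,s):=P[\phi_s],\qquad \phi_s:=\sum_{m,\mu}\alpha(m,\mu)U_{m,s}\ef_\mu .
\]
It is annihilated by $\tD-s^2$. By \eqref{eq:unfold} and \eqref{eq:integrals}, the coefficient of $W_{n,s}\ef_h$ in $P_\alpha-\phi_s$ is
\begin{equation}\label{eq:Z}
Z_{n,h}(s):=2\sum_{m,\mu}\alpha(m,\mu)\sum_{c\ge1}\frac{\Kl_c(m,\mu;n,h)}c\,\mathcal B_{2s}\lp\frac{4\pi\sqrt{|mn|}}c\rp .
\end{equation}
We fix a smooth function $\eta(v)$ that equals 0 for $v\le1$ and 1 for $v\ge2$.

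\begin{prop}\label{prop:poincare}
The functions $P_\alpha$ and $Z_{n,h}$ continue meromorphically to $\Cb$. Let $s_0\in i\Rb$ and $g\in\mathcal S(s_0)$, and suppose that
\begin{equation}\label{eq:alpha}
\sum_{m,\mu}\alpha(m,\mu)\overline{c_f(m,\mu)}=\langle g,f\rangle\qquad\text{for all }f\in\mathcal S(s_0).
\end{equation}
Then $(s^2-s_0^2)P_\alpha(\tau,s)$ is holomorphic at $s_0$, with value $g$. Such an $\alpha$ always exists, and for $s_0=0$ it can be supported on $|m|<\frac1{10\pi}$.
\end{prop}

\begin{proof}
We use the truncation method of \cite{MW89}. The function $k_s:=(\tD-s^2)P[\eta\phi_s]$ is entire in $s$, and on $\Fc$ it is supported in $1\le v\le2$. For $\re s>\frac12$ the difference $P_\alpha-P[\eta\phi_s]$ is bounded, so
\[
P_\alpha=P[\eta\phi_s]-(\tD-s^2)^{-1}k_s .
\]
This gives the continuation. By \eqref{eq:resolvent}, $(s^2-s_0^2)P_\alpha$ tends to $\Pi_{s_0}k_{s_0}$ as $s\to s_0$. For $f\in\mathcal S(s_0)$, we unfold $\langle k_{s_0},f\rangle$ and integrate by parts twice in $v$. Only the boundary term at $v=2$ remains, and by \eqref{eq:wronskian} it is the left side of \eqref{eq:alpha}. Hence $\Pi_{s_0}k_{s_0}=g$.

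The functionals $f\mapsto c_f(m,\mu)=c_f(m,-\mu)$ have no common non-trivial zero on $\mathcal S(s_0)$, so they span its dual. By Lemma \ref{lem:low}, those with $|m|<\frac1{10\pi}$ suffice when $s_0=0$.
\end{proof}

Let $\alpha_L$ be the solution of \eqref{eq:alpha} for $s_0=0$ and $g=g_L$ that is supported on $|m|<\frac1{10\pi}$ and has the least Euclidean norm. It vanishes if $g_L=0$. With $\alpha=\alpha_L$ in \eqref{eq:Z}, we define
\[
\kappa(n,h):=\CT_{s=0}Z_{n,h}(s).
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
The isotropic case is contained in Proposition \ref{prop:R0}. For anisotropic $L$, put $\tilde g_L:=\CT_{s=0}P_{\alpha_L}$. Since $P_{\alpha_L}=g_Ls^{-2}+O(s^{-1})$, we have $\tD\tilde g_L=g_L$. The principal part of $\tilde g_L$ is $\alpha_L$, and its harmonic part coefficients are the $\kappa(n,h)$. Lemma \ref{lem:fourier} and the support of $\alpha_L$ give $\tilde g_L=O(e^{v/5})$. By Propositions \ref{prop:R0} and \ref{prop:eis}, the functions
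\[
\tv_L:=\Ec^{[1]}+\tilde g_L,\qquad \tT_L:=\Rc_0+\tv_L/\ell
\]
have all the stated properties.
\end{proof}

\begin{exmp}
Let $L=\Zb[\frac{1+\sqrt5}2]$ with $Q=\Nm$. Then $h_D=1$, so $g_L=0$ and $\kappa=0$. We find
\[
\sigma_{6,0}(s)=6^s(1-4^{-s})(1-9^{-s})(1+25^{-s}),\qquad \tilde c(6,0)=8\log2\,\log3 .
\]
The number 6 is not a norm from $\Qb(\sqrt5)$. So $\tv_L$, unlike the theta integrals in \cite{LR23}, has Fourier terms outside the values of $Q$.
\end{exmp}

\begin{exmp}
Lemma \ref{lem:low} and Proposition \ref{prop:poincare} hold, with the same proofs, for every unitary representation of $\SL_2(\Zb)$ with finite image. Take the one induced from the multiplier of $\varphi_0$ on $\Gamma_0(2)$. Since $\varphi_0(-1/2\tau)=\overline{\varphi_0(\tau)}$ \cite{Co88}, the indices $n$ of its three components are congruent to $\frac1{24}$, $-\frac1{48}$ and $\frac{23}{48}$ modulo $\Zb$. Only one index has $|n|<\frac1{10\pi}$, so $\varphi_0$ spans $\mathcal S(0)$, and $\alpha(\frac1{24})=\langle\varphi_0,\varphi_0\rangle$ solves \eqref{eq:alpha}.

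The values of $T$ at prime powers \cite{ADH88} give
\[
\sum_nT(n)^2|n|^{-w}=\frac{\zeta_{\Qb(\sqrt2,\sqrt3)}(w)}{(1+2^{-w})\zeta(2w)} .
\]
By the Rankin--Selberg method (compare \cite{Ta26}), $\langle\varphi_0,\varphi_0\rangle$ is $3\pi^2$ times the residue at $w=1$. Thus $\varphi_0$ has a preimage on $\Gamma_0(2)$ whose only exponentially growing term, at either cusp, is
\[
2\log(1+\sqrt2)\log(2+\sqrt3)\log(5+2\sqrt6)\cdot\sqrt v\,I_0(\pi v/12)\,\ebf(u/24).
\]
\end{exmp}

\section{Growth of the Coefficients}\label{sec:growth}
Throughout this section $L$ is anisotropic. We first show that $g_L$ is the exact obstruction to moderate growth, and then we decide when it vanishes.

\begin{prop}\label{prop:obstruction}
Each of the conditions (a), (b), (c) in Theorem \ref{thm:class} is equivalent to $g_L=0$. If $g_L\ne0$ and $n_0$ is the least $|n|$ occurring in its Fourier expansion, then no preimage of $f$ is $O(e^{Cv})$ with $C<2\pi n_0$.
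\end{prop}

\begin{proof}
If $g_L=0$, then $\tilde g_L=0$, which gives (a) and (c). The formulas of Theorem \ref{thm:main} show that (c) implies (b).

Suppose that $g_L\ne0$, and let $G_1$ be a preimage of $f$. Put $G:=G_1-\Ec^{[1]}$ if $f=\vartheta_L$, and $G:=\ell(G_1-\Rc_0)-\Ec^{[1]}$ otherwise. Then $\tD G=g_L$. The functions we subtracted have moderate growth and polynomially bounded harmonic part coefficients, so it suffices to consider $G$.

Let $\eta_Y$ be the $\SL_2(\Zb)$-invariant function that equals $1-\eta(v-Y)$ on $\Fc$. There $\tD(\eta_Yg_L)$ is supported in $Y+1\le v\le Y+2$ and is $O(e^{-2\pi n_0Y})$. If $G=O(e^{Cv})$ with $C<2\pi n_0$, then
\[
\langle g_L,g_L\rangle=\lim_{Y\to\infty}\langle\tD G,\eta_Yg_L\rangle=\lim_{Y\to\infty}\langle G,\tD(\eta_Yg_L)\rangle=0,
\]
a contradiction. This proves the last claim and excludes (a).

Finally, suppose that $|c_G(n,h)|\le e^{o(\sqrt{|n|})}$, and let $v\to0$ in Lemma \ref{lem:fourier}. Uniformly in $u$, the terms $U_n$ have a bounded sum, the terms $W_n^{[1]}$ contribute at most a power of $1/v$, and the terms $W_n$ contribute at most $e^{o(1/v)}$. Since $|G(\tau)|=|G(-1/\tau)|$, we get $|G|\le e^{o(v)}$ as $v\to\infty$. We have just seen that this is impossible, so (b) fails as well.
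\end{proof}

To compute the coefficients of $g_L$, define for $x\in F_p^\times$ and $h\in L_p^*$
\[
X_p(x,h):=\{\delta\in H(\Qb_p):\delta^{-1}x\in L_p+h\}.
\]
This is a finite union of cosets of $\Kc_p$.

\begin{lemma}\label{lem:local}
Let $x\in F_p^\times$ be a primitive vector of $L_p^*$, and put $a:=-DQ(x)\in\Zb_p$.
\begin{enumerate}[(i)]
\item If $p\nmid a$ or $p\mid M$, then $X_p(x,x)=\Kc_p$.
\item If $p\nmid D$ and $\ord_pa=1$, then $X_p(x,x)$ consists of two cosets.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $e_1:=\sqrt D\,x$ is primitive in $L_p$, and $Q(e_1)=a$. Complete it to a basis $e_1,e_2$ in which $Q$ is the form $[a,b,c]$ with $b^2-4ac=D$. Then $ae_2=\omega e_1$ with $\omega=(b\pm\sqrt D)/2$, and $\Oc_p=\Zb_p[\omega]$.

Clearly $\Kc_p\subset X_p(x,x)$. Suppose that $\delta\in X_p(x,x)\setminus\Kc_p$. By Hilbert's Theorem 90, $\delta^{-1}=w/w'$ with $w=y+\omega$ and $y\in\Qb_p$. We have $y\in\Zb_p$, since otherwise $w/y\in\Oc_p^\times$. Moreover $p$ divides $N:=\Nm(w)=y^2+by+ac$, since otherwise $w\in\Oc_p^\times$. Now
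\[
\delta^{-1}x-x=\pm\frac{e_1}{w'}=\pm\frac{ye_1+ae_2}N
\]
lies in $L_p$, so $y/N$ and $a/N$ are integral. In particular $p\mid y$ and $p\mid a$. The identity $1=(y+b)\frac yN+c\frac aN$ shows that $p$ does not divide both $b$ and $c$, so $p\nmid M$. This proves (i).

In case (ii), $L_p$ is unimodular and isotropic modulo $p$. So $L_p=L_p^*\cong\Zb_p^2$ with the form $x_1x_2$, and $H(\Qb_p)/\Kc_p=\Qb_p^\times/\Zb_p^\times$. The vectors of $L_p$ of norm $Q(x)$ have valuations $(1,0)$ or $(0,1)$, and they form two orbits under $\Kc_p$.
\end{proof}

For $x\in F^\times$, the group $H(\Qb)$ acts simply transitively on the vectors of norm $Q(x)$. As $H(\Qb)\cap\Kc=\Gamma_L$, it follows that
\begin{equation}\label{eq:count}
r_\delta(Q(x),h)=\#\Big\{\text{elements of }\prod_pX_p(x,h)/\Kc_p\text{ in the class of }\delta\Big\}.
\end{equation}
Almost all factors of the product are trivial by Lemma \ref{lem:local}.

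\begin{proof}[Proof of Theorem \ref{thm:class}]
By Proposition \ref{prop:obstruction}, we must show that $g_L=0$ is equivalent to (d). If $h_D=1$, then $g_L=0$ by definition.

Let $h_D\ge3$. The primitive form $Q/M$ represents infinitely many primes \cite{We82}, so there is an $e\in L$ with $Q(e)=Mq$ for a prime $q\nmid D$. Put $x=e/\sqrt D$. By Lemma \ref{lem:local}, the product in \eqref{eq:count} for $h=x$ has two elements, one of which is trivial. Hence $c_{g_L}(Q(x),x)\ge1-2/h_D>0$.

Let $h_D=2$. Let $\chi$ be the non-trivial character of the right side of \eqref{eq:pic}, and put $\psi(z):=\chi(z/z')$ for $z\in\Ab_{F,f}^\times$. The kernel of $\psi$ is $F^\times\hat\Oc^\times$, which contains $\Ab_f^\times$. By \eqref{eq:count}, all Fourier coefficients of $g_L$ that can be non-zero are given by
\begin{equation}\label{eq:J}
c_{g_L}(Q(x),h)=\frac12\prod_pO_p(x,h),\qquad O_p(x,h):=\sum_{\delta\in X_p(x,h)/\Kc_p}\chi(\delta).
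\end{equation}
Choose $\xi\in\Ab_{F,f}^\times$ with $\hat L^*=\xi\hat R$, and note that $R_p=\Oc_p$ for $p\nmid M$. By class field theory, the splitting condition in (d) means that $\psi_p:=\psi|_{F_p^\times}$ is trivial for all $p\mid M$. When this holds, the kernel of $\psi$ is $F^\times\hat R^\times$. Then $\psi(\xi)=1$ if and only if $L$ is a principal ideal of $R$, that is, if and only if $Q$ takes one of the values $\pm M$. So (d) is equivalent to
\begin{equation}\label{eq:star}
\psi_p=1\text{ for all }p\mid M,\quad\text{and}\quad\psi(\xi)=-1 .
\end{equation}

Assume \eqref{eq:star}, and let $x\in F^\times$. Since $\psi(\xi/x)=-1$, there is a prime $p\nmid M$ with $\psi_p(\xi_p/x)=-1$. We have $L_p^*=\xi_p\Oc_p$, so the reflection $z\mapsto\xi_pz'/\xi_p'$ preserves every coset $L_p+h$. It sends $\delta^{-1}x$ to $\delta\delta_0x$, where $\delta_0:=(\xi_p/x)/(\xi_p/x)'$. Therefore $\delta\mapsto(\delta\delta_0)^{-1}$ permutes $X_p(x,h)$. As $\chi(\delta_0)=-1$, we get $O_p(x,h)=0$ for all $h$. Thus $g_L=0$.

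Assume that \eqref{eq:star} fails. If $\psi(\xi)=-1$, then $\psi_p\ne1$ for some $p\mid M$. Every element of $F_p^\times$ is a $\Qb_p^\times$-multiple of a primitive vector of $L_p^*$, so we can replace this one component $\xi_p$ by a primitive vector for which $\psi(\xi)=1$. In either case we can now write $\xi=xz$ with $x\in F^\times$ and $z\in\hat\Oc^\times$. Then $x$ is primitive in $L^*$. For $p\nmid M$ it generates $L_p^*$ over $R_p$, so $p\nmid DQ(x)$. Lemma \ref{lem:local}(i) applies at every prime, and \eqref{eq:J} gives $c_{g_L}(Q(x),x)=\frac12$.
\end{proof}

\begin{exmp}\label{ex:40}
The forms $2x^2-5y^2$ and $x^2-10y^2$ both have $D=40$, $M=1$ and $h_D=2$. The first satisfies (d) and the second does not. Since $Q(L^*)\subset\frac1{40}\Zb$, Proposition \ref{prop:obstruction} shows that for the second form no preimage of $\Theta_L$ is $O(e^{Cv})$ with $C<\pi/20$.
\end{exmp}

When (d) fails, the next result describes the size of the coefficients. It applies in particular to $G=\tilde g_L$, for which $\alpha_G=\alpha_L$ and $c_G=\kappa$.

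\begin{thm}\label{thm:asymp}
Let $G$ be a preimage of $g_L$ with finitely supported principal part. As $|n|\to\infty$,
\[
c_G(n,h)=2\sum_{\substack{m,\mu\\ mn<0}}\alpha_G(m,\mu)\sum_{c\le\sqrt{|n|}}\frac{\Kl_c(m,\mu;n,h)}c\,I_0\lp\frac{4\pi\sqrt{|mn|}}c\rp+O\big(\sqrt{|n|}\log|n|\big).
\]
If $g_L\ne0$, then there are $m_0\ne0$, $h\in L^*/L$ and $C\ne0$ such that
\[
c_G(n,h)\sim C|n|^{-1/4}e^{4\pi\sqrt{|m_0n|}}\qquad(n\in Q(h)+\Zb,\ m_0n\to-\infty).
\]
\end{thm}

\begin{proof}
Form $\phi_0$ with $\alpha=\alpha_G$. By Lemma \ref{lem:fourier}, the modular function $G-P[\eta\phi_0]$ is $O(v^{3/4})$ on $\Fc$. For $v\le1\le Y$, the set of $u\in\Rb/\Zb$ such that $u+iv$ is equivalent to a point of height greater than $Y$ has measure at most
\[
\sum_{c\le(vY)^{-1/2}}c\cdot\frac2c\sqrt{\frac vY}\le\frac2Y .
\]
So the Fourier terms of $G-P[\eta\phi_0]$ are $O(1)$, uniformly for $v\le1$. We take $v=1/|n|$, where $|W_n|=K_0(2\pi)/\sqrt{|n|}$ and $c_{g_L}(n,h)W_n^{[1]}=O(1)$. Up to $O(1)$, the number $c_G(n,h)|W_n|$ is then given by \eqref{eq:unfold} with $\phi=\eta\phi_0$. Only the terms with $c\le\sqrt{|n|}$ are non-zero.

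Removing $\eta$ changes the integrand of the $c$-th term by $k(u)\ebf(-nu)$, where $k(u)\ll\sqrt v/(c|\tau|)$ for all $u$ and $k'(u)\ll\sqrt v/(cu^2)$ for $|u|\ge1$. After an integration by parts on $|u|\ge1$, the integral changes by $O(\sqrt v\log|n|/c)$. The total change is thus $O(\log|n|)$. The same integration by parts works uniformly for $0\le s\le1$, so \eqref{eq:integrals} remains valid at $s=0$. We now divide by $|W_n|$. The terms with $mn>0$ contribute $O(\sqrt{|n|})$ since $J_0$ is bounded, and the first formula follows.

If $g_L\ne0$, then $\alpha_G\ne0$ by Lemma \ref{lem:fourier} and the proof of Proposition \ref{prop:obstruction}. Choose $m_0$ in its support with $|m_0|$ maximal. We have $\Kl_1(m,\mu;n,h)=\ebf((\mu,h))/\sqrt D$, and $\sum_\mu\alpha_G(m_0,\mu)\ebf((\mu,h))$ is non-zero for some $h$. For this $h$, the terms with $m=m_0$ and $c=1$ dominate.
\end{proof}

\section{Action under Powers of $\tD-s^2$}\label{sec:higher}
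So far we have used only one Laurent coefficient of our families, at one point. The remaining coefficients invert every power of every shift of $\tD$.

\begin{thm}\label{thm:higher}
Let $L$ be any even lattice of signature $(1,1)$, and let $t>0$ and $s_0\in\Cb$. There is a modular family $\Gc(\tau,s)=\sum_{k\ge1}G_k(\tau)(s^2-s_0^2)^{k-1}$, holomorphic near $s_0$, such that
\[
(\tD-s_0^2)^kG_k=\Theta_L(\cdot,t)\qquad\text{for all }k\ge1 .
\]
For $s_0=0$, the coefficient of $W_{n,s}\ef_h$ in $\Gc-\varphi$ is $\sum_{k\ge1}c_{t,k}(n,h)s^{2k-2}$, where
\[
c_{t,k}(n,h)=\sum_{\lambda\in L_{n,h}}\frac{|\nu_t(\lambda)|^{2k-1}}{(2k-1)!}
\]
if $L$ is isotropic, and
\[
c_{t,k}(n,h)=-\frac{2(2\ell)^{2k-1}}{(2k)!}\sum_{\lambda\in\Gamma_L\backslash L_{n,h}}\Bb_{2k}\lp\frac{\nu_t(\lambda)}{2\ell}\rp+\frac{\sigma_{n,h}^{(2k)}(0)}{(2k)!\,h_D\ell}+\frac{\CT_{s=0}\big(s^{2-2k}Z_{n,h}(s)\big)}\ell
\]
otherwise. The only other non-constant Fourier terms of $\Gc-\varphi$ are $\frac1{2\ell}\alpha_L(m,\mu)(U_{m,s}+U_{m,-s})\ef_\mu$, in the anisotropic case. These terms and $Z_{n,h}$ vanish under condition (d) of Theorem \ref{thm:class}.
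\end{thm}

\begin{proof}
It suffices to find a modular solution of $(\tD-s^2)\Gc=\Theta_L$ that is holomorphic in $s^2$ near $s_0^2$. Comparing coefficients then gives $(\tD-s_0^2)G_1=\Theta_L$ and $(\tD-s_0^2)G_{k+1}=G_k$. We may assume $\re s_0\ge0$.

For $s_0=0$, let $\Gc$ be the even part in $s$ of $\Rc$ if $L$ is isotropic, and of
\[
\Rc+\ell^{-1}\lp s^{-2}\Ec+P_{\alpha_L}\rp
\]
otherwise. By Propositions \ref{prop:R}, \ref{prop:eis} and \ref{prop:poincare}, these functions have at most a simple pole at 0, so their even parts are holomorphic. The Fourier expansion is read off from \eqref{eq:RFE}, \eqref{eq:orbit}, Proposition \ref{prop:eis} and \eqref{eq:Z}.

For $s_0\ne0$, the function $s^2$ is a local coordinate, and we take $\Gc=\Rc$ unless $\Rc$ has a pole at $s_0$. There are two cases left. If $L$ is anisotropic, then $s_0\in i\Rb$, and \eqref{eq:RFE} and \eqref{eq:orbit} show that $g:=\lim_{s\to s_0}(s_0^2-s^2)\Rc$ lies in $\mathcal S(s_0)$. We take $\Gc=\Rc+P_\alpha$, with $\alpha$ as in Proposition \ref{prop:poincare}. If $L$ is isotropic, then $s_0=\frac12$ and the residue $\mathbf w$ comes from $\mathcal C$. It is independent of $\tau$ and modular, hence fixed by $\rho_L$. The Eisenstein series $E(\tau,s)=\sum_{\Gamma_\infty\backslash\SL_2(\Zb)}\operatorname{Im}(\gamma\tau)^{s+1/2}$ has residue $3/\pi$ at $s=\frac12$, so we take $\Gc=\Rc-\frac\pi3E(\tau,s)\mathbf w$.
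\end{proof}

Two questions remain open. We do not know whether the numbers $\kappa(n,h)$ have an arithmetic meaning when (d) fails. In weight one, the corresponding results \cite{DL15, CL20} rest on the rational structure of weakly holomorphic modular forms, and we know of no substitute for it here. We also do not know the best exponent in Theorem \ref{thm:main}, beyond the fact that it lies between $\pi/20$ and $1/5$.

\end{document}
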